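\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ab}{{\rm ab}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Lie fields and the Gelfand--Kirillov conjecture]
{Multiplicative groups of Lie fields and the Gelfand--Kirillov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020). Primary 17B35.
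Secondary 16K40, 16S32.}

\begin{abstract}
\noindent Let $\g$ be a finite dimensional simple Lie algebra over an
algebraically closed field of characteristic $0$. Premet proved that the Lie
field of $\g$ is not a Weyl skew-field when $\g$ has type ${\rm B}_n$,
$n\ge3$, ${\rm D}_n$, $n\ge4$, ${\rm E}_6$, ${\rm E}_7$, ${\rm E}_8$ or
${\rm F}_4$. His proof passes to characteristic $p$ and uses the Zassenhaus
variety, generic tori and resolution of singularities. We give a short proof
which stays in characteristic $0$ and needs none of these. Enlarge the centre
of the Lie field by the usual Galois extension with group $W$, the Weyl group.
If the Gelfand--Kirillov conjecture holds for $\g$, then the abelianised
multiplicative group of the resulting skew-field, taken modulo scalars, is a
permutation $W$-module. Principal symbols and two explicit involutions in $W$
show that this is impossible in the above types.
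\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{}
Throughout, $\KK$ is an algebraically closed field of characteristic $0$. The
enveloping algebra $U(\g)$ of a finite dimensional Lie algebra $\g$ over $\KK$
has a skew-field of fractions $\cD(\g)$, the {\it Lie field} of $\g$. For a
field $L\supseteq\KK$, let ${\bf A}_r(L)$ be the Weyl algebra over $L$, with
generators $p_1,\ldots,p_r,q_1,\ldots,q_r$ and relations
\begin{equation}\label{weyl}
[p_i,p_j]=[q_i,q_j]=0,\qquad [p_i,q_j]=\delta_{ij}.
\end{equation}
It is a simple Noetherian domain, and $\Frac{\bf A}_r(L)$ has centre $L$. When
$L$ is the field of rational functions in $s$ variables over $\KK$, we denote
this skew-field by $\cD_{r,s}(\KK)$. The following statement was proposed in
\cite{GK1}.

\medskip

\noindent{\sc The Gelfand--Kirillov conjecture.} {\it For every algebraic Lie
algebra $\g$ over $\KK$ there are $r$ and $s$ with
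$\cD(\g)\cong\cD_{r,s}(\KK)$.}

\subsection{}
Gelfand and Kirillov verified this for nilpotent Lie algebras and in type
${\rm A}$. In \cite{GK2} they showed that for any simple $\g$ it becomes true
after a finite extension of the centre. The first counterexamples, due to Alev,
Ooms and Van den Bergh \cite{AOV}, were not semisimple. Premet \cite{Pr} then
disproved the conjecture for all simple Lie algebras outside types ${\rm A}_n$,
${\rm C}_n$ and ${\rm G}_2$.

Premet first transfers the conjecture to characteristic $p\gg0$; this step has
since been recast in model-theoretic terms by Mariano and Schwarz \cite{MS}.
Tange's description of the Zassenhaus variety \cite{Ta} turns the modular
conjecture into a rationality statement about the quotient of the group by its
generic torus. Premet then constructs a smooth compactification of this
quotient by reducing one supplied by Hironaka's theorem, determines the
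splitting group of the generic torus, and applies the Picard group argument and
the classification of weight lattices due to Colliot-Th\'el\`ene,
Kunyavski\u{\i}, Popov and Reichstein \cite{CKPR}.

\subsection{}
We work with the Lie field itself. In Section~2 we show, by Euclidean division,
that the abelianised multiplicative group of $\Frac{\bf A}_r(L)$ modulo
$L^\times$ has a basis which is permuted by the automorphisms of $L$. In
Section~3 we embed $\cD(\g)$ in a skew-field of differential operators on which
the Weyl group acts by explicit formulae. In Section~4 we compare the two
descriptions by taking principal symbols. This gives a new proof of Premet's
theorem:

\begin{theorem}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra over $\KK$. The skew-field
$\cD(\g)$ can be isomorphic to some $\cD_{r,s}(\KK)$ only when $\g$ has type
${\rm A}_n$, ${\rm C}_n$ or ${\rm G}_2$.
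\end{theorem}

Besides textbook material on Weyl algebras, root systems, highest weights and
the big cell, the proof quotes one classical fact \cite{Po}:
\begin{itemize}
\item[(F)] {\it if $G$ is a simply connected semisimple group over $\KK$, then
$\KK[G]$ is a unique factorisation domain whose units are the nonzero
constants.}
\end{itemize}

\subsection{}
Several ingredients are known, although we prove them in the form needed.
Lemma~\ref{ore} belongs to the theory of divisors over noncommutative principal
ideal domains; see Cohn \cite{Co}. Similar arguments, including the use of
divisor groups as permutation modules, occur in work on ${\rm SK}_1$
\cite{HW,WY}. Proposition~\ref{gen} is the theorem of \cite{GK2}. The
automorphisms $\theta_i$ of Section~3 are the Gelfand--Graev partial Fourier
transforms \cite{BBP,GiK}, written on the big cell. The idea of obtaining an
obstruction from permutation modules and the weight lattice, and of testing it
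on a Klein four-group in types ${\rm B}_3$ and ${\rm D}_4$, comes from
\cite{CKPR}, which in turn builds on work of Voskresenski\u{\i} and of
Colliot-Th\'el\`ene and Sansuc. What we believe to be new is that this
obstruction can be read directly in the multiplicative group of the skew-field.

\section{\bf The multiplicative group of a Weyl skew-field}

\subsection{}
For a skew-field $F$ put $F^\ab:=F^\times/[F^\times,F^\times]$. Let $\delta$ be
a derivation of $F$, let $R=F[t;\delta]$ be the skew polynomial ring in which
$tc=ct+\delta(c)$ for $c\in F$, and let $F'=\Frac R$. Denote by $\Z\Sigma$ the
free abelian group on the set $\Sigma$ of isomorphism classes of simple left
$R$-modules. For $0\ne f\in R$ we have $\dim_FR/Rf=\deg f$. Let
$\dv f\in\Z\Sigma$ be the sum of the composition factors of $R/Rf$, and let
$\lc f\in F^\times$ be the leading coefficient of $f$.

\begin{lemma}\label{ore}
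The map $f\mapsto(\lc f,\dv f)$ induces an isomorphism
$(F')^\ab\to F^\ab\times\Z\Sigma$.
\end{lemma}

\begin{proof}
Since $Rg/Rfg\cong R/Rf$, the map is multiplicative. It therefore defines a
homomorphism $\iota\colon(F')^\ab\to F^\ab\times\Z\Sigma$.

We claim that monic polynomials $f,g$ with $R/Rf\cong R/Rg$ have the same image
in $(F')^\ab$. We use induction on their common degree $d$, the case $d=0$
being trivial. Let the isomorphism take $1+Rf$ to $u+Rg$, where $u\ne0$ and
$\deg u<d$. Then $Ru+Rg=R$ and $Ru\cap Rg=Rfu$. Write $fu=vg$. The polynomials
$u$ and $v$ have the same leading coefficient $c$, and
$$R/Ru\,\cong\,Rg/(Ru\cap Rg)\,=\,Rg/Rvg\,\cong\,R/Rv.$$
By induction, $c^{-1}u$ and $c^{-1}v$ have the same image in $(F')^\ab$. The
claim now follows from $fu=vg$.

Every simple $R$-module has the form $R/Rf$ with $f$ monic and irreducible. By
the claim, the rule $[R/Rf]\mapsto f$ and the inclusion $F\subset F'$ define a
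homomorphism $j\colon F^\ab\times\Z\Sigma\to(F')^\ab$, and $\iota j={\rm id}$.
Each nonzero element of $R$ is a product of an element of $F^\times$ and monic
irreducible polynomials. So $j$ is onto, and $\iota$ is its inverse.
\end{proof}

\subsection{}
A {\it permutation module} for a group $W$ is a $W$-module with a $\Z$-basis,
possibly infinite, which $W$ permutes.

\begin{prop}\label{perm}
Let $\Delta$ be a skew-field with centre $L\supseteq\KK$, and let a group $W$
act on $\Delta$ by automorphisms. Suppose that $\Delta$ is generated as a
skew-field by $L$ and by $W$-invariant elements $p_1,\ldots,p_r,q_1,\ldots,q_r$
satisfying \eqref{weyl}. Then $\Delta^\times/L^\times[\Delta^\times,\Delta^\times]$
is a permutation $W$-module.
\end{prop}

\begin{proof}
As ${\bf A}_r(L)$ is simple, $\Delta=\Frac{\bf A}_r(L)$. Adjoining the $2r$
generators one at a time gives $W$-stable skew-fields
$L=F_0\subset\cdots\subset F_{2r}=\Delta$ with
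$F_j=\Frac F_{j-1}[t_j;\delta_j]$ and $t_j$ fixed by $W$. The group $W$ acts on
$F_{j-1}[t_j;\delta_j]$, permutes the set $\Sigma_j$ of its simple modules, and
commutes with $\lc$ and $\dv$. Lemma~\ref{ore} thus gives an isomorphism of
$W$-modules
$$\Delta^\ab\,\cong\,L^\times\times\Z\Sigma_1\times\cdots\times\Z\Sigma_{2r}$$
under which the image of $L^\times$ is the first factor.
\end{proof}

\section{\bf The Lie field and differential operators on the big cell}

\subsection{}
From now on $\g$ is simple and $G$ is the simply connected group with Lie
algebra $\g$. Fix a triangular decomposition $\g=\n^-\oplus\tor\oplus\n$, with
corresponding subgroups $N^-$, $T$, $N$, simple roots $\alpha_i$, Chevalley
generators $e_i,h_i,f_i$ and simple reflections $s_i$ in the Weyl group $W$.
Let $P\subset\tor^*$ be the weight lattice, identified with the character group
of $T$, and let $\rho$ be the half-sum of the positive roots. Write
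$N_i\subset N$ and $N_i^-\subset N^-$ for the subgroups generated by the root
subgroups other than those of $\pm\alpha_i$. We extend each $\xi\in\tor^*$ to
$\g$ by zero on $\n^-\oplus\n$, and denote by $\xi^\sharp\in\tor$ its dual
under the Killing form.

Let $\pi$ and $\pi'$ be the differentials of the left and right regular
representations of $G$. These are commuting actions of $\g$ by vector fields on
$G$. We identify functions on $X:=N^-T$ with right $N$-invariant functions on
the big cell $N^-TN$, so that $X$ is open in $G/N$.

Let $\cA$ be the algebra of differential operators on $X\cong N^-\times T$. It
is the tensor product of the Weyl algebra $A$ of differential operators on the
affine space $N^-$ and the algebra of differential operators on $T$. The latter
is generated by the characters $z^\mu$, $\mu\in P$, and the commuting operators
$\hat h:=\pi'(h)+\rho(h)$, $h\in\tor$, with
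$$\hat h\,z^\mu=z^\mu\big(\hat h+\mu(h)\big).$$
The $\hat h$ generate a polynomial algebra $S$, which we identify with
$\KK[\tor^*]$ by setting $\hat h(\xi)=\xi(h)$. Put
$$\cA_0:=A\otimes S,\qquad L:=\Frac S,\qquad \Delta:=\Frac\cA_0 .$$
The centre of $\Delta$ is $L$. The algebra $\cA_0$ consists of the operators
which commute with right translations by $T$, so it contains $\pi(\g)$.

\subsection{}
For $g\in G$ and $x\in\g$, let $g\cdot x$ be the image of $\pi'(x)_g$ in the
tangent space of $G/N$ at $gN$. Assign to $(g,\xi)\in G\times\tor^*$ the
covector $g\cdot x\mapsto\xi(x)$. For regular $\xi$, the group $N$ acts simply
transitively on $\xi+(\tor\oplus\n)^\perp$. So our assignment is a birational
map from $G\times\tor^*$ to the cotangent bundle of $G/N$, and it commutes with
right translations by $T$. We use it to regard principal symbols as rational
functions on $G\times\tor^*$. Being multiplicative, the principal symbol
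extends to a homomorphism
$$\sigma\colon(\Frac\cA)^\times\longrightarrow\KK(G\times\tor^*)^\times .$$
At a point $(g,\xi)$ with $g=n^-tn\in N^-TN$ we have
\begin{equation}\label{symb}
\sigma(\hat h)=\xi(h),\qquad \sigma(\pi(x))=-\xi(\Ad(g^{-1})x),\qquad
\sigma(z^\mu)=\mu(t).
\end{equation}
Since $G\cdot\tor^*$ is dense in $\g^*$, the middle formula shows that
$\pi\colon U(\g)\to\cA_0$ is injective on associated graded algebras. We may
therefore view $\cD(\g)$ as a sub-skew-field of $\Delta$.

\begin{prop}\label{gen}
The skew-field $\Delta$ is generated by $L$ and $\cD(\g)$.
\end{prop}

\begin{proof}
Let $\Delta'$ be the skew-field they generate. Let $V$ be the simple $G$-module
of highest weight $\rho$, with a basis of weight vectors containing a highest
weight vector $v$. Let $\{x_k\}$ and $\{x^k\}$ be bases of $\g$ dual under the
Killing form. If $\varphi$ is right $N$-invariant, then
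$$\sum_k(\pi(x_k)\varphi)(g)\;x^kgv\,=\,-\sum_k(\pi'(x_k)\varphi)(g)\;gx^kv
\,=\,-(\pi'(\rho^\sharp)\varphi)(g)\;gv .$$
The first equality holds because $\sum x_k\otimes x^k$ is $G$-invariant, and
the second because $\pi'(\n)\varphi=0$ and $\n v=0$. Take $g=n^-t\in X$ and
divide by $\rho(t)$. We find that the function $\zeta\colon n^-\mapsto n^-v$,
an element of $V\otimes\KK[N^-]\subset V\otimes\Delta$, satisfies
\begin{equation}\label{system}
\sum_k(x^k\zeta)\,\pi(x_k)+\zeta\,\pi'(\rho^\sharp)=0 .
\end{equation}
This is a system of left linear equations for the coordinates of $\zeta$, with
coefficients in $\Delta'$.

Let $\eta\in V\otimes\Delta$ be any nonzero solution. We show that its
$v$-coordinate is nonzero. After clearing denominators on the left we may
assume that $\eta\in V\otimes\cA_0$. Let $d$ be the largest order of a
coordinate of $\eta$. By \eqref{symb} and \eqref{system}, the symbol of order
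$d$ of $\eta$ is a nonzero $V$-valued function annihilated by
$\rho(\xi^\sharp)-\Ad(g)\xi^\sharp$. For generic $(g,\xi)$ the kernel of this
operator is spanned by $gv$, whose $v$-coordinate is nonzero, as required.

Thus $\zeta$ is the only solution with $v$-coordinate $1$, and Gaussian
elimination shows that $\zeta\in V\otimes\Delta'$. As $\rho$ is regular,
$\zeta$ is injective on $N^-$, so its coordinates generate the field
$\KK(N^-)$. Finally, $\pi(\n^-)$ spans the vector fields on $N^-$ over
$\KK[N^-]$. Hence $A\subset\Delta'$ and $\Delta'=\Delta$.
\end{proof}

\subsection{}
Fix $i$, and let $\partial_i\in A$ be the left invariant vector field on $N^-$
defined by $f_i$. Write the elements of $N^-$ as $n'\exp(yf_i)$ with
$n'\in N_i^-$. Then $\partial_i=\partial/\partial y$ and
$A=A'\otimes\KK\langle y,\partial_i\rangle$, where $A'$ is the Weyl algebra of
$N_i^-$. Define an endomorphism $\theta_i$ of $\cA[\partial_i^{-1}]$ by letting
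it fix $A'$ and $\partial_i$ and setting
\begin{equation}\label{theta}
\theta_i(y)=y-\hat h_i\partial_i^{-1},\qquad
\theta_i(\hat h)=\widehat{s_ih},\qquad
\theta_i(z^\mu)=z^{s_i\mu}\,\partial_i^{\,\mu(h_i)} .
\end{equation}
The only defining relation whose preservation is not immediate is
$[z^\mu,y]=0$. It is preserved because the commutators of $\theta_i(z^\mu)$
with $y$ and with $\hat h_i\partial_i^{-1}$ both equal
$m\,z^{s_i\mu}\partial_i^{\,m-1}$, where $m=\mu(h_i)$. From \eqref{theta} we
get $\theta_i^2={\rm id}$. So $\theta_i$ extends to an automorphism of
$\Frac\cA$, which preserves $\Delta$ and acts on $L$ as $s_i$.

\begin{lemma}\label{fix}
The automorphism $\theta_i$ fixes $\cD(\g)$ pointwise.
\end{lemma}

\begin{proof}
For $u\in A[\partial_i^{-1}]\otimes S$, let $u|_\xi\in A[\partial_i^{-1}]$ be
its value at $\xi\in\tor^*$. Take $\xi\in P$ with $k:=\xi(h_i)>0$. Checking on
generators, we see that
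\begin{equation}\label{spec}
\theta_i(u)|_\xi=\partial_i^{-k}\,(u|_{s_i\xi})\,\partial_i^{\,k}
\qquad(u\in\cA_0).
\end{equation}
Let $\varphi=\varphi_0z^{\xi-\rho}$ with $\varphi_0\in\KK[N^-]$. As a function
on the big cell, $\varphi$ is a highest weight vector of weight $\xi-\rho$ for
$\pi'$. Since $k=(\xi-\rho)(h_i)+1$, the function $\pi'(f_i)^k\varphi$ is again
killed by $\pi'(\n)$, so it is right $N$-invariant. The vector field
$\pi'(f_i)$ is tangent to the subgroup $X$ of $G$ and restricts there to
$z^{-\alpha_i}\partial_i$. Hence
$$\pi'(f_i)^k\big(\varphi_0z^{\xi-\rho}\big)
=(\partial_i^{\,k}\varphi_0)\,z^{s_i\xi-\rho}.$$
Any $u\in\pi(\g)$ commutes with $\pi'(f_i)$, and therefore
$\partial_i^{\,k}(u|_\xi)=(u|_{s_i\xi})\partial_i^{\,k}$. By \eqref{spec},
$\theta_i(u)|_\xi=u|_\xi$. Such $\xi$ are Zariski dense in $\tor^*$, so
$\theta_i(u)=u$.
\end{proof}

\subsection{}\label{action}
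By Proposition~\ref{gen} and Lemma~\ref{fix}, a product of the $\theta_i$ which
is trivial on $L$ is trivial on $\Delta$. So $s_i\mapsto\theta_i|_\Delta$
defines an action of $W$ on $\Delta$ which fixes $\cD(\g)$. Put
$$C:=L^\times[\Delta^\times,\Delta^\times],\qquad \Lambda:=\Delta^\times/C .$$

\begin{corollary}\label{cor}
If $\cD(\g)\cong\cD_{r,s}(\KK)$, then $\Lambda$ is a permutation $W$-module.
\end{corollary}

\begin{proof}
The skew-field $\cD(\g)$ is generated by its centre and by elements $p_j,q_j$
satisfying \eqref{weyl}, which are $W$-invariant. By Proposition~\ref{gen}, the
centre of $\cD(\g)$ is central in $\Delta$ and so lies in $L$. Hence $L$ and
the $p_j,q_j$ generate $\Delta$, and Proposition~\ref{perm} applies.
\end{proof}

\section{\bf Symbols, divisors and the weight lattice}

\subsection{}
We now link $\Lambda$ with the weight lattice. Let $H$ be the subgroup
$\bigcup_{\mu\in P}\Delta^\times z^\mu$ of $(\Frac\cA)^\times$. Conjugation by
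an element of $\Delta^\times z^\mu$ takes $\hat h$ to $\hat h-\mu(h)$, so $\mu$
is determined by the element; we call it the {\it degree}. The subgroup $C$ is
normal in $H$. With $\widehat\Lambda:=H/C$ we have an exact sequence of groups
$$1\longrightarrow\Lambda\longrightarrow\widehat\Lambda
\stackrel{\deg}{\longrightarrow}P\longrightarrow0 .$$

Each $\theta_i$ preserves $H$ and $C$ and acts on degrees as $s_i$. Let
$\theta$ be a product of the $\theta_i$ which is trivial on $L$, hence on
$\Delta$. For $u\in H$ and $d\in\Delta$ we have
$\theta(u)d\,\theta(u)^{-1}=\theta(udu^{-1})=udu^{-1}$. So $u^{-1}\theta(u)$
centralises $\Delta$; it therefore has degree $0$ and lies in $L^\times$. Thus
$W$ acts on $\widehat\Lambda$, compatibly with its actions on $\Lambda$ and
$P$.

\begin{lemma}\label{comm}
The images of the $z^\mu$ lie in a commutative $W$-stable subgroup $E$ of
$\widehat\Lambda$.
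\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the intersection of $\Lambda$ with the centre of
$\widehat\Lambda$. It is $W$-stable, and the group $E$ generated by $\Lambda_0$
and the $z^\mu$ is commutative. Since $\Lambda$ is commutative and $\partial_i$
commutes with all $z^\mu$, the image of $\partial_i$ lies in $\Lambda_0$. By
\eqref{theta}, each $\theta_i$ preserves $E$.
\end{proof}

\subsection{}
Call a nonzero $\varphi\in\KK(G\times\tor^*)$ a {\it semi-invariant of degree}
$\mu$ if $\varphi(gt,\xi)=\mu(t)\varphi(g,\xi)$ for all $t\in T$. Let $M$ be
the multiplicative group of semi-invariants modulo $L^\times$. The normaliser
of $T$ acts on functions by
$$(\dot w\varphi)(g,\xi)=\varphi(g\dot w,w^{-1}\xi),$$
where $w$ is the image of $\dot w$ in $W$. As $T$ acts trivially on $M$, this
makes $M$ a $W$-module, and $\deg\colon M\to P$ is equivariant.

By (F), the algebra $\KK[G\times\tor^*]=\KK[G]\otimes S$ is factorial and has
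only constant units. Irreducible elements of $S$ remain irreducible in it.
Since $T$ is connected, the irreducible factors of the numerator and
denominator of a semi-invariant are semi-invariants. Hence {\it $M$ is a
permutation $W$-module}, with basis the classes of the irreducible
semi-invariants not in $S$.

\begin{lemma}\label{equiv}
The symbol induces a $W$-equivariant homomorphism
$\sigma\colon\widehat\Lambda\to M$ which preserves degrees.
\end{lemma}

\begin{proof}
The symbol of an element of $\Delta^\times z^\mu$ is a semi-invariant of degree
$\mu$, and $\sigma(C)\subseteq L^\times$. It remains to compare
$\sigma\theta_i$ with $\dot s_i\sigma$ on $\Delta^\times$ and on the $z^\mu$.

(1) By \eqref{theta}, $\theta_i$ does not raise the order of elements of
$\cA_0[\partial_i^{-1}]$, where $\partial_i^{-1}$ has order $-1$. Being an
involution, it preserves the order. It thus induces an automorphism
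$\bar\theta_i$ of the fraction field of ${\rm gr}\,\cA_0$, with
$\sigma\theta_i=\bar\theta_i\sigma$ on $\Delta^\times$. This field is
$\KK(G/T\times\tor^*)$. It is generated by $L$ and the functions
$\sigma(\pi(x))$, because $(gT,\xi)\mapsto(g\xi,\xi)$ is injective for regular
$\xi$. Both $\bar\theta_i$ and $\dot s_i$ act on $L$ as $s_i$, and both fix the
$\sigma(\pi(x))$, by Lemma~\ref{fix} and \eqref{symb}. So they coincide.

(2) Let $g=n^-tn$ with $n\in\exp(ce_i)N_i$; here $c$ is a rational function of
$g$. The value of the vector field $z^{-\alpha_i}\partial_i$ at $gN$ is
$n^-t\cdot f_i=g\cdot\Ad(n^{-1})f_i$, and
$\Ad(n^{-1})f_i\equiv f_i-ch_i\pmod\n$. Its symbol is therefore $-c\,\xi(h_i)$.
As $\theta_i(z^\mu)=z^\mu(z^{-\alpha_i}\partial_i)^{\mu(h_i)}$, we get
$$\sigma(\theta_i(z^\mu))=\sigma(z^\mu)\,\big(-c\,\xi(h_i)\big)^{\mu(h_i)} .$$
Take for $\dot s_i$ the image of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the
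homomorphism ${\rm SL}_2\to G$ attached to $\alpha_i$. It normalises $N_i$, and
$$\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}
\begin{pmatrix}c&-1\\0&c^{-1}\end{pmatrix}.$$
So $g\dot s_i\in N^-\,t\,\alpha_i^\vee(c)\,N$, which gives
$\dot s_i\sigma(z^\mu)=\sigma(z^\mu)\,c^{\,\mu(h_i)}$. The two expressions
agree modulo $L^\times$.
\end{proof}

\subsection{}
We can now derive a condition on $P$ alone.

\begin{prop}\label{lattice}
Suppose that $\Lambda$ is a permutation $W$-module. Let $a,b\in W$ be
involutions and let $\mu,\nu\in P$ satisfy $\mu-a\mu=\nu-b\nu=:\beta$. Then
there is $\lambda\in P$ with $\lambda-a\lambda=\lambda-b\lambda=\beta$.
\end{prop}

\begin{proof}
Write the commutative groups $E$, $\Lambda$ and $M$ additively, and let
$\Gamma=\langle a,b\rangle$. Denote by $\tilde\mu,\tilde\nu\in E$ the images of
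$z^\mu,z^\nu$. The element
$$x:=(1-a)\tilde\mu-(1-b)\tilde\nu\in E$$
has degree $0$, so it lies in $\Lambda$. Computing in $E$, we find that
$\sum_{\gamma\in\Gamma}\gamma x=0$. Hence the image of $x$ in the group of
coinvariants $\Lambda/\big((1-a)\Lambda+(1-b)\Lambda\big)$ is killed by
$|\Gamma|$. But this group is free abelian on the $\Gamma$-orbits in a permuted
basis of $\Lambda$. So $x=(1-a)x'-(1-b)x''$ for some $x',x''\in\Lambda$.

Applying Lemma~\ref{equiv}, we obtain an element
$$m:=(1-a)(\sigma\tilde\mu-\sigma x')=(1-b)(\sigma\tilde\nu-\sigma x'')\in M$$
of degree $\beta$ with $am=bm=-m$. Write $m=m_+-m_-$, where $m_+$ and $m_-$ are
nonnegative combinations of disjoint sets of basis elements of $M$. Since $a$
and $b$ permute the basis, $am_+=bm_+=m_-$. Thus $\lambda:=\deg m_+$ has the
required property.
\end{proof}

\begin{rem}
The same argument recovers, over $\KK$, the lattice obstruction to purity found
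in \cite{CKPR}, and it needs no compactification. If $\KK(\g^*)$ is purely
transcendental over $\KK(\g^*)^G$, then $\KK(G/T\times\tor^*)$ is a field of
rational functions over $L$ in $W$-invariant variables. The kernel of
$\deg\colon M\to P$ is then a permutation module, and one takes it for
$\Lambda$, with $E=M$.
\end{rem}

\subsection{}
It remains to exhibit the two involutions. The following statement is
Theorem~\ref{main}.

\begin{theorem}
If $\g$ has type ${\rm B}_n$, $n\ge3$, ${\rm D}_n$, $n\ge4$, ${\rm E}_6$,
${\rm E}_7$, ${\rm E}_8$ or ${\rm F}_4$, then $\cD(\g)$ is not isomorphic to
any $\cD_{r,s}(\KK)$.
\end{theorem}

\begin{proof}
The Dynkin diagram of $\g$ has a subdiagram $J$ of type ${\rm B}_3$ or
${\rm D}_4$. Use the standard coordinates on the real span of $J$, of dimension
$k=3$ or $4$. The parabolic subgroup $W_J\subseteq W$ acts there by all signed
permutations if $k=3$, and by those with an even number of sign changes if
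$k=4$. The weight lattice of $J$ is
$$P_J=\Z^k\cup(\Z+\tfrac12)^k .$$
Orthogonal projection maps $P$ onto $P_J$. For $w\in W_J$ and $\lambda\in P$,
the vector $\lambda-w\lambda$ depends only on the projection of $\lambda$.

In what follows, omit the fourth coordinate if $k=3$. Define involutions
$a,b\in W_J$ by
\begin{align*}
a(x_1,x_2,x_3,x_4)&=(-x_1,-x_2,x_3,x_4),\\
b(x_1,x_2,x_3,x_4)&=(-x_2,-x_1,-x_3,-x_4).
\end{align*}
Choose $\mu,\nu\in P$ projecting to $(\frac12,\frac12,\frac12,\frac12)$ and
$(1,0,0,0)$, respectively. Then $\mu-a\mu=\nu-b\nu=(1,1,0,0)$.

If $\cD(\g)\cong\cD_{r,s}(\KK)$, then Corollary~\ref{cor} and
Proposition~\ref{lattice} give $\lambda\in P$ with
$\lambda-a\lambda=\lambda-b\lambda=(1,1,0,0)$. Let $(x_1,x_2,x_3,x_4)\in P_J$
be its projection. The equation for $a$ forces $x_1=\frac12$, and the equation
for $b$ forces $x_3=0$. No element of $P_J$ has such coordinates, a
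contradiction.
\end{proof}

\end{document}
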